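\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sf}{{\mathbb S}}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Sublemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Woodin Cardinals and Easton's Theorem\\ over Models in which GCH Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

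\begin{document}
\maketitle

\begin{abstract}
Cody showed that, under $\GCH$, an Easton function $F$ can be realized by cofinality-preserving forcing without destroying a Woodin cardinal $\delta$ that is closed under $F$. I replace $\GCH$ by two of its consequences: the universe has the covering property over some inner model of $\GCH$, and the Woodinness of $\delta$ is witnessed by \emph{narrow} embeddings. The forcing preserves both assumptions, so they are compatible with the failure of $\GCH$ at every regular cardinal. Under them, $F$ can be realized with cofinalities and the Woodinness of $\delta$ preserved if and only if $F"\delta\subseteq\delta$ and $F(\gamma)\geq 2^\gamma$ for all regular $\gamma$.
\end{abstract}

\section{Introduction and Background}

An \emph{Easton function} is a nondecreasing class function $F$ from the regular cardinals to the cardinals with $\cf(F(\gamma))>\gamma$ for all $\gamma$. A model \emph{realizes} $F$ if it satisfies $2^\gamma=F(\gamma)$ for all regular $\gamma$. By a theorem of Easton \cite{Easton}, over a model of $\GCH$ every such function is realized in a cofinality-preserving extension. Cody (\cite[Theorem 3.1]{CodyThesis}, \cite{CodyWoodin}) proved that one can at the same time preserve any Woodin cardinal $\delta$ with $F"\delta\subseteq\delta$. The closure condition is necessary, which leaves $\GCH$ as the only hypothesis that might be weakened.

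\begin{question}\label{questionmain}
Suppose $\delta$ is Woodin and $\GCH$ fails. Which Easton functions are realized in a cofinality-preserving extension in which $\delta$ is still Woodin?
\end{question}

The earlier versions of Easton's theorem for large cardinals start from $\GCH$. They include those of Menas \cite{Menas} for supercompact cardinals, Friedman and Honzik \cite{FH} for measurable and strong cardinals, Cody and Gitman \cite{CG} for Ramsey cardinals, and Cody, Friedman and Honzik \cite{CFH} for partially supercompact cardinals. The same is true of Dimopoulos's treatment of Cody's theorem and of his indestructibility theorem for Woodin cardinals \cite{Dimopoulos}.

There are two obstacles to doing without it. The first is that adding a Cohen subset to $\gamma$ collapses $2^{<\gamma}$ to $\gamma$. For instance, if $2^\gamma=\gamma^{++}$ for all regular $\gamma$, then the forcings of Easton and Cody collapse a proper class of cardinals. The second is that $2^\kappa=\kappa^+$ is used at the critical point $\kappa$ of each embedding to be lifted. It is needed both to build a generic for the tail of the iteration and to keep the Sacks forcing at $\kappa$ from collapsing cardinals. The following two notions isolate consequences of $\GCH$ that suffice to overcome these obstacles.

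\begin{definition}
An inner model $W$ \emph{covers} $V$ if every infinite set $X$ of ordinals is contained in some $Y\in W$ with $|Y|^W=|X|^V$.
\end{definition}

\begin{definition}\label{definitionnarrow}
Let $j:V\to M$ have critical point $\kappa$, and let $\lambda$ be inaccessible with $\kappa<\lambda\leq j(\kappa)$ and $V_\lambda\subseteq M$. Then $j$ is \emph{$\lambda$-narrow} if there is a family $\mathcal H$ of at most $\kappa^+$ functions on $\kappa$ such that $|j(h)(\kappa)|^M\leq\lambda$ for each $h\in\mathcal H$ and
$$j(\kappa)\subseteq\bigcup_{h\in\mathcal H}j(h)(\kappa).$$
An inaccessible cardinal $\delta$ is \emph{narrowly Woodin} if for every $X\subseteq\delta$ and every club $C\subseteq\delta$ there are $\lambda\in C$ and a $\lambda$-narrow $j$ with $j(X)\cap\lambda=X\cap\lambda$.
\end{definition}

Narrowly Woodin cardinals are Woodin. A Woodin cardinal is narrowly Woodin if $2^\kappa=\kappa^+$ for the measurable cardinals $\kappa$ below it, and a supercompact cardinal is narrowly Woodin outright (Lemmas \ref{lemmacoding} and \ref{lemmaexamples}).

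\begin{theorem}\label{theoremmain}
Suppose some inner model of $\GCH$ covers $V$, and $F$ is an Easton function with $F(\gamma)\geq2^\gamma$ for every regular $\gamma$. Then there is a cofinality-preserving forcing extension $V[G]$, covered by $V$, that realizes $F$ and in which every narrowly Woodin cardinal $\delta$ with $F"\delta\subseteq\delta$ remains narrowly Woodin.
\end{theorem}

When $\GCH$ holds, $V$ covers itself and all Woodin cardinals are narrowly Woodin, so Cody's theorem is a special case. Unlike $\GCH$, the hypotheses on $V$ and $\delta$ hold again in $V[G]$. They are therefore compatible with every Easton pattern under which $\delta$ is closed, including $2^\gamma=\gamma^{++}$ for all regular $\gamma$. The covering model is arbitrary: $V$ need not be a generic extension of it, and neither $F$ nor the embeddings need be amenable to it.

An extension with the same cardinals cannot lower $2^\gamma$, and Woodin cardinals are inaccessible. Hence Theorem \ref{theoremmain} answers Question \ref{questionmain} for these models.

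\begin{corollary}
Suppose some inner model of $\GCH$ covers $V$ and $\delta$ is narrowly Woodin. An Easton function $F$ is realized in a cofinality-preserving forcing extension in which $\delta$ is Woodin if and only if $F"\delta\subseteq\delta$ and $F(\gamma)\geq 2^\gamma$ for every regular $\gamma$.
\end{corollary}

I do not know whether the two remaining hypotheses can be removed; see Question \ref{questionend}.

The proof draws on several earlier ideas. Abraham \cite{Abraham}, in order to collapse $\aleph_2$ and no other cardinal without assuming CH, added Cohen reals and then forced with a closed poset of an inner model. Forcing with the Cohen posets of an inner model also appears in \cite{FHoptimal} and \cite{Reitz}. Here Abraham's idea is carried out at all regular cardinals at once, with the help of Shelah's strong covering theorem \cite{Shelah}. The inner models are chosen generically, using Hamkins's lottery sums \cite{Hamkins}. At the critical point I use Woodin's method of adding a generic for the target model and correcting it by surgery (see \cite[Section 25]{Cummings}; Gitik and Keshet \cite{GK} study when this extra forcing can be omitted under $\GCH$). Woodin's extra forcing is replaced by a reduced power computed in an inner model, and narrowness is what makes this smaller poset sufficient.

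Section \ref{sectionprelim} collects the preliminary lemmas. Section \ref{sectionforcing} defines the forcing and shows that it realizes $F$ and preserves cofinalities; this part uses no large cardinals. The embeddings are lifted in Section \ref{sectionproof}.

\section{Preliminaries}\label{sectionprelim}

All models are transitive models of $\ZFC$. Classes may be read in the sense of G\"odel--Bernays set theory without global choice. I write $\Add(\kappa,X)$ for the set of partial functions from $X$ \emph{to $\kappa$} of size less than $\kappa$, ordered by reverse inclusion, and I identify a generic filter with its union. If $\kappa^{<\kappa}=\kappa\leq|X|$, this is equivalent to adding $|X|$ Cohen subsets to $\kappa$. A poset is \emph{${\leq}\kappa$-distributive} if it adds no $\kappa$-sequences of ordinals, and its \emph{size} is the least cardinality of a dense subset. The filter \emph{generated} by a directed set $D$ consists of the conditions that some member of $D$ forces into the generic.

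\subsection{Lifting Embeddings}

Say that $j:N\to M$, with critical point $\kappa$, is \emph{generated by $V_\lambda$} if each element of $M$ has the form $j(f)(a)$, where $f\in N$ has domain $V_\kappa$ and $a\in V_\lambda$. Here $N$ is $V$ or a forcing extension of it, and $V_\kappa$, $V_\lambda$ are those of $V$. For the next lemma see \cite[Section 9 and Proposition 15.1]{Cummings}.

\begin{lemma}\label{lemmalift}
Let $j:N\to M$ be generated by $V_\lambda$, and let $G$ be $N$-generic for $\Q$.
\begin{enumerate}
\item[$(1)$] If $G^*$ is $M$-generic for $j(\Q)$ and $j"G\subseteq G^*$, then $j$ lifts to $j:N[G]\to M[G^*]$, and the lift is generated by $V_\lambda$.
\item[$(2)$] If $\Q$ is ${\leq}\kappa$-distributive in $N$, then $j"G$ generates an $M$-generic filter.
\end{enumerate}
\end{lemma}

\subsection{Covering}

Covering is transitive, and if $W$ covers $V$ then the two models have the same cardinals and cofinalities.

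\begin{lemma}\label{lemmacovering}\
\begin{enumerate}
\item[$(1)$] Suppose that for each regular $\kappa$, every set of at most $\kappa$ ordinals is contained in a set of size at most $\kappa$ in $W$. Then $W$ covers $V$.
\item[$(2)$] Suppose a model of $\GCH$ covers $V$. Then $\theta^\kappa=\theta$ whenever $\theta\geq2^\kappa$ and $\cf(\theta)>\kappa$, and $2^\eta=\eta^+$ for every singular strong limit cardinal $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split a set of singular size $\nu$ into $\cf(\nu)$ smaller pieces, and cover each piece by a set of size less than $\nu$ in $W$. Cover the collection of these sets by some $\mathcal Y$ of size $\cf(\nu)$ in $W$. The union of those members of $\mathcal Y$ that have size less than $\nu$ in $W$ is as required. Part (2) follows from the inequality $\theta^\kappa\leq(\theta^\kappa)^W\cdot2^\kappa$, where $W$ is the covering model.
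\end{proof}

Given models $N\subseteq N'$ and $\Lambda\in N$, say that \emph{$(\kappa,\Lambda)$-covering} holds if every subset of $\Lambda$ of size at most $\kappa$ in $N'$ belongs to or is contained in a member of $([\Lambda]^{\leq\kappa})^N$. The next lemma is a form of the ``painless strong covering theorem'' of Shelah \cite{Shelah}, and the proof is his.

\begin{lemma}\label{lemmashelah}
Work in $N'$. Let $\kappa$ be an infinite cardinal, and assume $(\kappa,\Lambda)$-covering and $(\kappa^+,\Lambda)$-covering. For every $\Phi:([\Lambda]^{\leq\kappa})^N\to[\Lambda]^{\leq\kappa}$ there is an increasing sequence $\langle Z_i\mid i<\cf(\kappa)\rangle$ in $([\Lambda]^{\leq\kappa})^N$ such that $\Phi(Z_i)\subseteq Z_{i+1}$ for all $i$ and $\bigcup_iZ_i\in([\Lambda]^{\leq\kappa})^N$.
\end{lemma}

\begin{proof}
For $\alpha<\kappa^+$ choose $X_\alpha\in([\Lambda]^{\leq\kappa})^N$ containing $X_\beta\cup\Phi(X_\beta)$ for all $\beta<\alpha$. Let $X=\bigcup_\alpha X_\alpha$, and let $e\in N$ be a function on $\kappa^+$ whose range contains $X$. For club many $\alpha$ we have $X\cap e"\alpha=\bigcup_{\beta<\alpha}X_\beta$. For these $\alpha$,
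$$\bigcup_{\beta<\alpha}X_\beta=X_\alpha\cap e"\alpha\in N.$$
Take such an $\alpha$ of cofinality $\cf(\kappa)$ and pass to a cofinal subsequence.
\end{proof}

It follows that sets can be adjoined to a covering model without disturbing $\GCH$ above them. The argument is the one behind Shelah's theorem that, under strong covering, adding a real cannot destroy CH (see \cite{EG}).

\begin{lemma}\label{lemmaadjoin}
Suppose $W_0\models\GCH$ covers $V$, $A\in W_0$ is a set of ordinals, $\gamma$ is an infinite cardinal and $B\subseteq\gamma^+$. Then $|P(\nu)\cap L[A,B]|\leq\nu^+$ for every cardinal $\nu\geq\gamma$.
\end{lemma}

\begin{proof}
Let $x\subseteq\nu$ belong to $L_\zeta[A,B]$, where $\zeta$ is a large regular cardinal. Apply Lemma \ref{lemmashelah} at $\nu$, letting $\Phi(X)$ be the set of ordinals in the Skolem hull of $X\cup\nu\cup\{x\}\cup\sup(X\cap\gamma^+)$. This gives an elementary substructure of $\langle L_\zeta[A,B],\in,A,B\rangle$ of size $\nu$ that contains $\nu\cup\{x\}$, whose set $Z$ of ordinals lies in $W_0$, and for which $\beta=Z\cap\gamma^+$ is an ordinal. Collapsing it shows that $x\in L_{\bar\zeta}[\bar A,B\cap\beta]$, where $\bar\zeta<\nu^+$ and
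$$\bar A=\{\ot(Z\cap\alpha)\mid\alpha\in A\cap Z\}\in W_0.$$
By $\GCH$ in $W_0$ there are only $\nu^+$ possibilities for $(\bar\zeta,\bar A,\beta)$, and each of these structures has size $\nu$.
\end{proof}

\subsection{Forcing with the Posets of an Inner Model}

In this subsection $N\subseteq N'$ are models, $\kappa$ is regular in $N'$, and $N\models\kappa^{<\kappa}=\kappa$. Nothing is assumed about cardinal arithmetic in $N'$, where all the arguments take place.

\begin{lemma}\label{lemmachain}
If $(\kappa,J)$-covering holds, then among any $\kappa^+$ members of $\Add(\kappa,J)^N$ there are two compatible functions.
\end{lemma}

\begin{proof}
Given $\langle p_\alpha\mid\alpha<\kappa^+\rangle$, let $J_\alpha=\bigcup_{\beta<\alpha}\dom p_\beta$. Fodor's lemma, applied to the ordinals of cofinality $\kappa$, gives $\rho<\kappa^+$ and a stationary set of $\alpha$ with $\dom p_\alpha\cap J_\alpha\subseteq J_\rho$. Cover $J_\rho$ by some $Y\in([J]^{\leq\kappa})^N$. The restrictions $p_\alpha\restrict Y$ lie in $\Add(\kappa,Y)^N$, which has size at most $\kappa$. So two members of the stationary set have the same restriction, and the corresponding functions are compatible.
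\end{proof}

Say that $N$ is \emph{$\kappa$-Baire} in $N'$ if, for every sequence $\langle D_i\mid i<\kappa\rangle\in N'$ of dense open subsets of $\Add(\kappa,\kappa)^N$, there is $b:\kappa\to\kappa$ in $N$ with an initial segment in each $D_i$. The next lemma is the form in which I use Abraham's idea.

\begin{lemma}\label{lemmadistributive}
Suppose $N$ is $\kappa$-Baire in $N'$, the poset $\Q\in N$ is ${\leq}\kappa$-closed in $N$, and $(\kappa,\Q)$-covering and $(\kappa^+,\Q)$-covering hold. Then $\Q$ is ${\leq}\kappa$-distributive in $N'$.
\end{lemma}

\begin{proof}
Let $q\in\Q$, and let $D_i\subseteq\Q$ be dense open for $i<\kappa$. For $X\in([\Q]^{\leq\kappa})^N$, let $\Phi(X)$ consist of $q$, an extension in $D_i$ of each member of $X$ for each $i$, and a lower bound for each descending sequence in $({}^{<\kappa}X)^N$. This set has size at most $\kappa$. Let $Z\in N$ be the union given by Lemma \ref{lemmashelah}. Then $q\in Z$ and each $D_i\cap Z$ is dense in $Z$. Since $\kappa$ is regular, each descending sequence in $({}^{<\kappa}Z)^N$ has a lower bound in $Z$.

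In $N$, define an order-preserving map $\varphi:{}^{<\kappa}\kappa\to Z$ as follows. Let $\varphi(\emptyset)=q$. Let $\langle\varphi(s^\frown\xi)\mid\xi<\kappa\rangle$ list all extensions of $\varphi(s)$ in $Z$, and choose lower bounds in $Z$ at limit lengths. For each $i$, the conditions in $\Add(\kappa,\kappa)^N$ that extend some $s$ with $\varphi(s)\in D_i$ form a dense open set. Let $b\in N$ have an initial segment in each of these sets. The descending sequence $\langle\varphi(b\restrict\alpha)\mid\alpha<\kappa\rangle$ belongs to $N$, so it has a lower bound. This bound extends $q$ and lies in every $D_i$.
\end{proof}

\subsection{Narrow Embeddings}\label{subsectionnarrow}

Suppose $j:V\to M$ is $\lambda$-narrow. The hull $\{j(f)(a)\mid f:V_\kappa\to V,\ a\in V_\lambda\}$ contains each $j(h)(\kappa)$ as an element and hence as a subset. So it contains $j(\kappa)$ and $V_{j(\kappa)}^M$. Collapsing the hull gives a $\lambda$-narrow embedding that agrees with $j$ on $V_{\kappa+1}$. I will therefore assume that \emph{$\lambda$-narrow embeddings are generated by $V_\lambda$}. Since ${}^\kappa V_\lambda\subseteq V_\lambda$, this implies ${}^\kappa M\subseteq M$. It also shows that the embeddings in Definition \ref{definitionnarrow} can be given by extenders in $V_\delta$, so that being narrowly Woodin is a property of $V_{\delta+1}$.

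\begin{lemma}\label{lemmacoding}
Suppose $\delta$ is narrowly Woodin, $A_0,\dots,A_n\subseteq V_\delta$, and $C\subseteq\delta$ is club. Then there are $\lambda\in C$ and a $\lambda$-narrow $j$ with $j(A_i)\cap V_\lambda=A_i\cap V_\lambda$ for all $i\leq n$. In particular, $\delta$ is Woodin.
\end{lemma}

\begin{proof}
Let $\pi:\delta\to V_\delta$ be a bijection listing sets in order of rank. Use G\"odel pairing to code the relation $\{(\alpha,\beta)\mid\pi(\alpha)\in\pi(\beta)\}$ and the sets $\pi^{-1}[A_i]$ by one set $X\subseteq\delta$. Choose $\lambda\in C$ with $\pi"\lambda=V_\lambda$ and a $\lambda$-narrow $j$ with $j(X)\cap\lambda=X\cap\lambda$. By induction $j(\pi)\restrict\lambda=\pi\restrict\lambda$, and the first assertion follows.

Now suppose $A_0$ is a function $f:\delta\to\delta$ and $f"\lambda\subseteq\lambda$. Then $j(f)\restrict\lambda=f\restrict\lambda$. Thus $j(f)(\kappa)<\lambda$, so $V_{j(f)(\kappa)}\subseteq M$. For $\alpha<\kappa$ we have $j(f(\alpha))=f(\alpha)<j(\kappa)$, so $f"\kappa\subseteq\kappa$. Hence $\delta$ is Woodin.
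\end{proof}

\begin{lemma}\label{lemmaexamples}
Each of the following implies that $\delta$ is narrowly Woodin.
\begin{enumerate}
\item[$(1)$] $\delta$ is Woodin and $2^\kappa=\kappa^+$ for every measurable $\kappa<\delta$.
\item[$(2)$] $\delta$ is $2^\delta$-supercompact.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $X$ and $C$. For (1), let $\ell(\alpha)$ be the least inaccessible member of $C$ above $\alpha$. Take $\kappa$ that is ${<}\delta$-strong for $X$ and $\ell$ (see \cite[Theorem 26.14]{Kanamori}), and let $\lambda=\ell(\kappa)$. Take an embedding that is $(\lambda+\omega)$-strong for $X$ and $\ell$, and collapse the hull generated by $V_\lambda$. This hull contains $\lambda$, so the resulting $j:V\to M$ satisfies $V_\lambda\subseteq M$, $j(X)\cap\lambda=X\cap\lambda$ and $j(\ell)(\kappa)=\lambda<j(\kappa)$. For $f:V_\kappa\to\kappa$, let $h_f(\alpha)=f"V_{\ell(\alpha)}$. The sets $j(h_f)(\kappa)=j(f)"V_\lambda$ cover $j(\kappa)$, and there are $2^\kappa=\kappa^+$ functions $h_f$.

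For (2), let $\psi(\lambda,X)$ say that some extender embedding $j:V\to M$ with critical point $\kappa$ has $j(\kappa)=\lambda$, $V_\lambda\subseteq M$ and $j(X\cap\kappa)=X\cap\lambda$. If $\lambda$ is inaccessible then such a $j$ is $\lambda$-narrow, as witnessed by the constant function with value $\kappa$. Let $i:V\to N$ witness $2^\delta$-supercompactness. The extender of length $i(\delta)$ derived from $i$ belongs to $N$ and witnesses $\psi(i(\delta),i(X))$ there. Hence $\psi(\delta,X)$ holds in $V$. A witnessing extender of length $\delta$ belongs to $N$, so $N\models\psi(\delta,i(X))$. Since $\delta\in i(C)$, elementarity gives an inaccessible $\lambda\in C$ with $\psi(\lambda,X)$.
\end{proof}

The last lemma of this section is proved like its counterpart for Woodin cardinals in \cite{CodyThesis}.

\begin{lemma}\label{lemmaclosed}
A narrowly Woodin cardinal $\delta$ remains so after ${<}\delta$-closed set forcing.
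\end{lemma}

\begin{proof}
Let $\dot X$ and $\dot C$ name a subset of $\delta$ and a club in $\delta$. Below a given condition, build a descending $\delta$-sequence deciding longer and longer initial segments of $\dot X$ and of the enumeration of $\dot C$. This produces a set $X'$ and a club $C'$ in $V$. Choose $\lambda\in C'$ and a $\lambda$-narrow $j$ with $j(X')\cap\lambda=X'\cap\lambda$. Some condition in the sequence forces $\lambda\in\dot C$ and $\dot X\cap\lambda=X'\cap\lambda$. In an extension by a generic containing it, $j$ lifts by Lemma \ref{lemmalift}(2). The lift is $\lambda$-narrow, and $j(X)\cap\lambda=j(X'\cap\kappa)\cap\lambda=X\cap\lambda$.
\end{proof}

\section{The Forcing}\label{sectionforcing}

\subsection{Skeletons}

Let $\gamma$ be regular with $\gamma^{<\gamma}=\gamma$, let $\mu>\gamma$ be a cardinal of cofinality $\omega$, and put $\Theta=\mu^{+\omega}$.

\begin{definition}
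A \emph{$(\gamma,\mu)$-skeleton} is a model $W=L[A]$, with $A\subseteq\Theta$, such that:
\begin{enumerate}
\item[(S1)] every infinite bounded $X\subseteq\Theta$ is contained in some $Y\in W$ with $|Y|^W=|X|$;
\item[(S2)] $W\models2^\nu=\nu^+$ for all cardinals $\nu\in[\gamma,\Theta)$;
\item[(S3)] $H(\gamma)\subseteq W$;
\item[(S4)] $W$ is $\gamma$-Baire in $V$.
\end{enumerate}
\end{definition}

By (S1), $W$ computes cardinals and cofinalities below $\Theta$ correctly. By (S1) and (S3), ${}^{<\gamma}\Lambda\subseteq W$ for every $\Lambda\in W$ of size less than $\Theta$.

\begin{lemma}\label{lemmaskeleton}
Suppose a model $W_0$ of $\GCH$ covers $V$. Let $g$ be $V$-generic for $\Add(\gamma,\theta)$, where $\theta\geq\gamma^+$.
\begin{enumerate}
\item[$(1)$] For every $B\subseteq\gamma^+$ in $V$ there is $A\subseteq\Theta$ in $V$, not depending on $g$, such that $B\in L[A]$ and $L[A]$ satisfies {\rm(S1)--(S3)} in $V$ and in $V[g]$.
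\item[$(2)$] In $V[g]$ there is a $(\gamma,\mu)$-skeleton.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $B$ also codes $H(\gamma)$. Let $A_0\subseteq\Theta$ in $W_0$ code $H(\Theta)^{W_0}$, and let $A$ code the pair $(A_0,B)$. Then (S1) and (S3) are clear, and (S2) follows from Lemma \ref{lemmaadjoin}. These properties persist in $V[g]$, because the forcing is ${<}\gamma$-closed and $\gamma^+$-c.c.

For (2), note that $W_0$ covers $V[g]$, and apply (1) there to a set coding $g\restrict\gamma^+$. A $\gamma$-sequence of dense open subsets of $\Add(\gamma,\gamma)$ lies in $V[g\restrict X]$ for some $X\in V$ of size $\gamma$. Choose $\xi<\gamma^+$ above $X\cap\gamma^+$. The function $b(\alpha)=g(\xi+\alpha)$, for $\alpha<\gamma$, belongs to $L[A]$ and is generic over $V[g\restrict X]$. This proves (S4).
\end{proof}

\subsection{Forcing over One Interval}

Let $W$ be a $(\gamma,\mu)$-skeleton. Suppose $F$ is nondecreasing on the regular cardinals $\kappa\in[\gamma,\mu)$ and that $F(\kappa)^\kappa=F(\kappa)<\mu$ for each of them. I define a poset $\T(W)$ from the following ingredients.

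\begin{itemize}
\item In $W$, let $\R$ be the Easton support iteration that forces with $\Add(\kappa,\kappa^+)$ at each regular $\kappa\in(\gamma,\mu)$. Let $R$ be $V$-generic for $\R$.
\item Let $\Sf$ be the set of functions $f:\gamma\to\Add(\gamma,F(\gamma))$ that belong to $W$, with $f'\leq f$ if $f'(\alpha)\supseteq f(\alpha)$ for all sufficiently large $\alpha<\gamma$.
\item In $W[R]$, let $\E^+$ be the product of $\Sf$ with the Easton support product of the posets $\Add(\kappa,\mu)$ for regular $\kappa\in(\gamma,\mu)$.
\item The \emph{trace} of $(f,p)\in\E^+$ is obtained by replacing each $p(\kappa)$ by $p(\kappa)\restrict F(\kappa)$. In $V[R]$, let $\E$ be the set of traces, ordered coordinatewise.
\end{itemize}
Put $\T(W)=\R*\dot\E$. Traces are needed because $F$ may not belong to $W[R]$. The factor $\Sf$ will be used only for lifting embeddings.

The trace map is a projection of $\E^+$ onto $\E$. Indeed, if the trace of $(f',p')$ extends that of $(f,p)$, then adding to $p$ the part of $p'$ outside the domain of $p$ gives an extension of $(f,p)$ with the same trace as $(f',p')$.

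The poset $\Sf$ is ${\leq}\gamma$-closed in $W$, and hence in $W[R]$. To see this, let $\langle f_i\mid i<\zeta\rangle$ be descending, with $\zeta\leq\gamma$. Let $f(\alpha)=\bigcup_{i<i(\alpha)}f_i(\alpha)$, where $i(\alpha)\leq\min(\alpha,\zeta)$ is largest such that this union is a function. By regularity of $\gamma$, each $i<\zeta$ is below $i(\alpha)$ for all large $\alpha$. So $f$ is a lower bound.

\begin{lemma}\label{lemmainterval}
In $V$, the poset $\T(W)$ is ${<}\gamma$-closed, ${\leq}\gamma$-distributive and of size at most $\mu^+$. The extension by $\T(W)$ is covered by $V$ and satisfies $2^\kappa=F(\kappa)$ for every regular $\kappa\in(\gamma,\mu)$.
\end{lemma}

\begin{proof}
By (S2), the usual analysis of Easton iterations applies over $W$. For regular $\kappa\in[\gamma,\mu)$, the poset $\R_{<\kappa}$ has size at most $\kappa$, both $W[R_{<\kappa}]$ and $W[R_{\leq\kappa}]$ satisfy $\kappa^{<\kappa}=\kappa$, and $\R_{>\kappa}$ is ${\leq}\kappa$-closed in $W[R_{\leq\kappa}]$. Moreover, $\R*\dot\E^+$ has size at most $\mu^+$. The first task is to transfer this analysis to $V$.

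\begin{sublemma}\label{sublemmaR}
Let $\kappa\in[\gamma,\mu)$ be regular. Then $\kappa$ is regular in $V[R]$, and $\R_{\leq\kappa}$ is $\kappa^+$-c.c.\ in $V$. Every poset of size less than $\Theta$ that is ${\leq}\kappa$-closed in $W[R_{\leq\kappa}]$ is ${\leq}\kappa$-distributive in $V[R_{\leq\kappa}]$.
\end{sublemma}

\begin{proof}
Argue by induction on $\kappa$. The poset $\R_{\leq\gamma}$ is trivial, so the case $\kappa=\gamma$ follows from (S4) and Lemma \ref{lemmadistributive}.

Let $\kappa>\gamma$. For each regular $\nu\in[\gamma,\kappa)$, the induction hypothesis factors $\R$ over $V$ as a $\nu^+$-c.c.\ poset followed by a ${\leq}\nu$-distributive one. Hence $\kappa$ is regular in $V[R]$. Since $\R_{<\kappa}$ has size at most $\kappa$, Lemma \ref{lemmachain} applies to the pair $W[R_{<\kappa}]\subseteq V[R_{<\kappa}]$. It shows that the iterand at $\kappa$ is $\kappa^+$-c.c.\ in $V[R_{<\kappa}]$, so $\R_{\leq\kappa}$ is $\kappa^+$-c.c.\ in $V$.

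Let $N=W[R_{\leq\kappa}]$ and $N'=V[R_{\leq\kappa}]$. By the chain condition and (S1), this pair has $(\kappa,\Lambda)$-covering and $(\kappa^+,\Lambda)$-covering for all $\Lambda\in N$ of size less than $\Theta$. Let $c:\kappa^+\to\kappa$ be the generic added at stage $\kappa$. The poset $\Add(\kappa,\kappa)^N$ is that of $W[R_{<\kappa}]$ and has size $\kappa$. So any $\kappa$-sequence in $N'$ of dense open subsets of it lies in $V[R_{<\kappa}][c\restrict\xi]$ for some $\xi<\kappa^+$. The function $b(\alpha)=c(\xi+\alpha)$ belongs to $N$ and is generic over that model. Thus $N$ is $\kappa$-Baire in $N'$, and Lemma \ref{lemmadistributive} applies.
\end{proof}

Since $\R*\dot\E^+$ is ${\leq}\gamma$-closed in $W$, it is ${\leq}\gamma$-distributive in $V$, and so is its projection $\T(W)$.

For closure, note that $\R$ is ${<}\gamma$-closed in $V$, because $W$ contains all sequences of fewer than $\gamma$ conditions. In $V[R]$, take a descending sequence in $\E$ of length less than $\gamma$, and choose conditions $(f_i,p_i)\in\E^+$ with these traces. As $\R$ adds no $\gamma$-sequences of ordinals, $\langle(f_i,p_i)\rangle_i$ belongs to $W[R]$. There, let $f$ be a lower bound of the $f_i$, and let $p$ take at each point the value of the first $p_i$ defined at that point. The trace of $(f,p)$ is a lower bound.

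Now fix a regular $\kappa\in(\gamma,\mu)$ and write $\E\cong\E_{\leq\kappa}\times\E_{>\kappa}$, placing $\Sf$ in the first factor. Then $\E_{\leq\kappa}\in V[R_{\leq\kappa}]$. The poset $\R_{>\kappa}*\dot\E_{>\kappa}$ is a projection of $\R_{>\kappa}*\dot\E^+_{>\kappa}$, so it is ${\leq}\kappa$-distributive in $V[R_{\leq\kappa}]$ by Sublemma \ref{sublemmaR}. Let $V^*$ be the extension of $V[R_{\leq\kappa}]$ by this poset.

A condition $(f,p)\in\E^+_{\leq\kappa}$ can be viewed as a member of $\Add(\kappa,\mu\times\mu)^{W[R_{\leq\kappa}]}$, whose rows are the $f(\alpha)$ for $\alpha<\gamma$ and the $p(\nu)$ for regular $\nu\in(\gamma,\kappa]$. Conditions that are compatible as functions have compatible traces. By Lemma \ref{lemmachain}, $\E_{\leq\kappa}$ is therefore $\kappa^+$-c.c.\ in $V^*$. So every $\kappa$-sequence of ordinals in the final model has an $\E_{\leq\kappa}$-name of size $\kappa$ in $V^*$, and by distributivity this name lies in $V[R_{\leq\kappa}]$. It follows that
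\begin{quote}
every $\kappa$-sequence of ordinals added by $\T(W)$ is added by the $\kappa^+$-c.c.\ poset $\R_{\leq\kappa}*\dot\E_{\leq\kappa}$.
\end{quote}
This gives covering for sets of size $\kappa$. For regular $\kappa\leq\gamma$ covering follows from distributivity, and for regular $\kappa>\mu$ from the size of $\T(W)$. By Lemma \ref{lemmacovering}(1), $V$ covers the extension.

Finally, let $\kappa\in(\gamma,\mu)$ be regular. Since $F(\kappa)^\kappa=F(\kappa)$, the poset $\R_{\leq\kappa}*\dot\E_{\leq\kappa}$ has size at most $F(\kappa)$, and counting names gives $2^\kappa\leq F(\kappa)$. Coordinate $\kappa$ of $\E$ adds a function from $F(\kappa)$ to $\kappa$. By density its blocks of length $\kappa$ are pairwise distinct, so $2^\kappa\geq F(\kappa)$.
\end{proof}

\subsection{The Iteration}

From now on, assume the hypotheses of Theorem \ref{theoremmain}. Call $\eta$ a \emph{stage} if $\eta=\omega$ or $\eta$ is an uncountable cardinal with $F"\eta\subseteq\eta$. The stages form a closed unbounded class of strong limit cardinals. Let $\bar\eta$ be the next stage after $\eta$; it has cofinality $\omega$. Let $\gamma_\eta=\eta$ if $\eta$ is regular and $\gamma_\eta=\eta^+$ otherwise. Every regular cardinal lies in exactly one interval $[\gamma_\eta,\bar\eta)$.

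The \emph{lottery sum} of a set of posets is their disjoint union with a new greatest element. Let $\P$ be the Easton support class iteration that, at each stage $\eta$ and with $\gamma=\gamma_\eta$,
\begin{enumerate}
\item[(1)] forces with $\Add(\gamma,F(\gamma))$, adding a generic $g_\eta$, and then
\item[(2)] forces with the lottery sum of the posets $\T(L[A])$, taken over all $A$ for which $L[A]$ is a $(\gamma,\bar\eta)$-skeleton in $V[G_\eta][g_\eta]$.
\end{enumerate}
Here $G$ is $V$-generic for $\P$, and $\P_\eta$ and $G_\eta$ are the parts below $\eta$.

\begin{lemma}\label{lemmaiteration}
For every stage $\eta$, the model $V[G_\eta]$ is covered by $V$. It satisfies $2^\kappa=F(\kappa)$ for regular $\kappa<\eta$, and $2^\kappa=(2^\kappa)^V$ for $\kappa\geq\gamma_\eta$. The forcing at stage $\eta$ is well defined and ${<}\gamma_\eta$-closed.
\end{lemma}

\begin{proof}
Argue by induction on $\eta$. Suppose the first two assertions hold at $\eta$. Then a model of $\GCH$ covers $V[G_\eta]$, and $\eta$ is a strong limit there. By Lemma \ref{lemmacovering}(2), $\gamma=\gamma_\eta$ satisfies $\gamma^{<\gamma}=\gamma$, and $F(\kappa)^\kappa=F(\kappa)$ for regular $\kappa\geq\gamma$. Adding $g_\eta$ preserves these facts and covering, and makes $2^\gamma=F(\gamma)$. Skeletons now exist by Lemma \ref{lemmaskeleton}(2), and Lemma \ref{lemmainterval} applies to each of them. This proves the last assertion at $\eta$. It also proves the first two at $\bar\eta$, since once the lottery has been decided the posets used have size at most $\bar\eta^+$.

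Suppose $\eta$ is a limit of stages. Then $\P_\eta$ has size at most $\eta$ if $\eta$ is inaccessible, and at most $2^\eta=\eta^+$ if $\eta$ is singular. This deals with all regular $\kappa\geq\gamma_\eta$. For regular $\kappa<\eta$, choose a stage $\eta'\in(\kappa,\eta)$. By the factor lemma for Easton iterations \cite[Section 7]{Cummings}, the iteration from $\eta'$ on is ${\leq}\kappa$-closed in $V[G_{\eta'}]$, so the induction hypothesis applies.
\end{proof}

The tails of $\P$ are increasingly closed, so $V[G]\models\ZFC$ and every set in $V[G]$ belongs to some $V[G_\eta]$. By Lemma \ref{lemmaiteration}, $V$ covers $V[G]$, cofinalities are preserved, and $V[G]$ realizes $F$. I record three further facts about an inaccessible stage $\eta$.
\begin{enumerate}
\item[(P1)] $\P_\eta\subseteq V_\eta$, and $\P_\eta$ is defined from $V_\eta$ and $F\restrict\eta$ alone. If $\eta$ is Mahlo, then $\P_\eta$ is $\eta$-c.c.\ and $\eta$ remains Mahlo in $V[G_\eta]$.
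\item[(P2)] $\eta$ is inaccessible in $V[G]$, and $V_\eta^{V[G]}=V_\eta[G_\eta]$.
\item[(P3)] In $V[G_\eta][g_\eta]$, the rest of the iteration is ${<}\eta$-closed and ${\leq}\eta$-distributive.
\end{enumerate}

\section{Proof of Theorem \ref{theoremmain}}\label{sectionproof}

Let $\delta$ be narrowly Woodin with $F"\delta\subseteq\delta$. What is left to prove is that $\delta$ is narrowly Woodin in $V[G]$. By Lemma \ref{lemmaclosed} and (P3), it is enough to prove this in $V[G_\delta]$.

Fix $p\in\P_\delta$ and names $\dot X$ and $\dot C$ for a subset of $\delta$ and a club in $\delta$. For $\alpha<\delta$, let $a_\alpha$ be a maximal antichain of conditions deciding $\alpha\in\dot X$, and let $a^+_\alpha$ consist of those that decide it positively. By the $\delta$-c.c.\ there is a club $C\in V$, forced to be contained in $\dot C$, consisting of stages $\lambda$ such that $p\in V_\lambda$ and $a_\alpha\in V_\lambda$ for all $\alpha<\lambda$. Apply Lemma \ref{lemmacoding} to $C$ and the sets
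$$F\restrict\delta,\qquad\{p\},\qquad\langle(a_\alpha,a^+_\alpha)\mid\alpha<\delta\rangle.$$
This gives $\lambda\in C$ and a $\lambda$-narrow $j:V\to M$, with critical point $\kappa$ and witnessing family $\mathcal H$. As in the proof of that lemma, $F"\kappa\subseteq\kappa$, so $\kappa$ is a stage. From $j(p)=p\in V_\lambda$ we get $p\in\P_\kappa$. By (P1), the part of $j(\P_\kappa)$ below $\lambda$ is $\P_\lambda$. I will find an extension of $p$ forcing that $j$ lifts to $V[G_\delta]$.

The following observation is due to Friedman and Honzik \cite[Lemma 3.9]{FH}.

\begin{lemma}\label{lemmarestrict}
If $\alpha<\lambda^+$ and $g$ is $V[G_\lambda]$-generic for $\Add(\lambda,F(\lambda))$, then the conditions of $\Add(\lambda,\alpha)^{M[G_\lambda]}$ contained in $g$ form an $M[G_\lambda]$-generic filter.
\end{lemma}

\begin{proof}
A maximal antichain in $M[G_\lambda]$ is contained in $\Add(\lambda,Y)$ for some $Y$ of size at most $\lambda$ in $M[G_\lambda]$. By (P2), $M[G_\lambda]$ and $V[G_\lambda]$ have the same bounded subsets of $\lambda$, so they compute $\Add(\lambda,Y)$ in the same way. The antichain is therefore maximal in $\Add(\lambda,F(\lambda))^{V[G_\lambda]}$.
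\end{proof}

\subsection{The Case $j(\kappa)=\lambda$}\label{subsectionsuperstrong}

In this case $j$ lifts to $j:V[G_\kappa]\to M[G_\lambda]$. Since $F(\kappa)<\lambda$ and $j$ is generated by $V_\lambda$, we have $j(F(\kappa))<\lambda^+$. For each $\xi<F(\kappa)$, change the value of $g_\lambda$ at $j(\xi)$ to $g_\kappa(\xi)$. The change is made according to a single condition of $V[G_\lambda]$, so the resulting function is still $V[G_\lambda]$-generic. By Lemma \ref{lemmarestrict} it yields an $M[G_\lambda]$-generic filter for $j(\Add(\kappa,F(\kappa)))$. This filter contains $j(s)=j"s$ for each condition $s\subseteq g_\kappa$. Hence $j$ lifts to $V[G_\kappa][g_\kappa]$.

In the next three subsections, assume that $\lambda<j(\kappa)$.

\subsection{Choosing the Skeleton at $\kappa$}

Let $U=\{Y\subseteq\kappa\mid\kappa\in j(Y)\}$, a normal measure in $V$. ``For almost all $\alpha$'' will mean for all $\alpha$ in some member of $U$. We may assume that $h(\alpha)\in[\kappa]^{<\kappa}$ for all $h\in\mathcal H$ and $\alpha<\kappa$. Since $\lambda\in j(h)(\kappa)$ for some $h$, there is $\ell:\kappa\to\kappa$ with $j(\ell)(\kappa)\geq\lambda$. Now change each $h$ on a null set and transfer its values by a fixed bijection from $\kappa$ to $V_\kappa$. We may then assume that
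\begin{equation}\label{equationcover}
h(\alpha)\subseteq V_\kappa,\qquad|h(\alpha)|\leq\ell(\alpha),\qquad V^M_{j(\kappa)}=\bigcup_{h\in\mathcal H}j(h)(\kappa).
\end{equation}

Write $V_1=V[G_\kappa]$. In $V_1$, let $y_h(\alpha)$ be the set of interpretations of the $\P_\kappa$-names in $h(\alpha)$. By the $\kappa$-c.c., every $\tau:\kappa\to H(\kappa)$ in $V_1$ is given by a sequence $\sigma\in V$ of names in $V_\kappa$. Applying (\ref{equationcover}) to $j(\sigma)(\kappa)$ shows that
\begin{equation}\label{equationcapture}
\text{there is $h\in\mathcal H$ such that $\tau(\alpha)\in y_h(\alpha)$ for almost all $\alpha$.}
\end{equation}
Let $B\subseteq\kappa^+$ in $V_1$ code a well-ordering of $H(\kappa)$ and all the functions $y_h$. Apply Lemma \ref{lemmaskeleton}(1) in $V_1$, with $\gamma=\kappa$ and $\mu=\bar\kappa$, to obtain $W=L[A]\subseteq V_1$ with $B\in W$.

Although $W$ has only $\kappa^+$ subsets of $\kappa$, it can enter any $\kappa$-sequence of dense open sets of $V_1$ almost everywhere.

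\begin{lemma}\label{lemmakey}
In $V_1$, let $\langle D_\alpha\mid\alpha<\kappa\rangle$ be a sequence of dense open subsets of $\Add(\kappa,\kappa)$, and let $u:\kappa\to\kappa$. There is a function $t:\kappa\times\Add(\kappa,\kappa)\to\Add(\kappa,\kappa)$ in $W$, with $t(\alpha,r)\supseteq r$ everywhere, such that for almost all $\alpha$,
$$t(\alpha,r)\in D_\alpha\quad\text{for every condition }r\subseteq u(\alpha)\times u(\alpha).$$
\end{lemma}

\begin{proof}
For inaccessible $\beta<\kappa$, an \emph{extension map of height $\beta$} is a function $\tau$ from $\Add(\beta,\beta)$ to itself with $\tau(r)\supseteq r$ for all $r$. Given $y\in H(\kappa)$ and $r\in\Add(\kappa,\kappa)$, define $r*y$ as follows. List the extension maps in $y$ in order of nondecreasing height, breaking ties by the well-ordering coded in $B$. Starting from $r$, apply them one after another, taking unions at limit steps and skipping any map whose domain does not contain the current condition. Let $r*y$ be the result. This operation belongs to $W$.

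Suppose $\tau\in y$ has height $\beta>|y|$ and $r\in\Add(\beta,\beta)$. Fewer than $\beta$ maps precede $\tau$, and all of them have height at most $\beta$. So the current condition is still in $\Add(\beta,\beta)$ when $\tau$ is reached. Hence $r*y$ extends a value of $\tau$.

Since $\kappa$ is Mahlo in $V_1$, for each $\alpha$ we can choose an inaccessible $\beta_\alpha<\kappa$ above $\ell(\alpha)$ and $u(\alpha)$, together with an extension map $\tau_\alpha$ of height $\beta_\alpha$ whose range is contained in $D_\alpha$. By (\ref{equationcapture}) there is $h$ with $\tau_\alpha\in y_h(\alpha)$ for almost all $\alpha$. Put $t(\alpha,r)=r*y_h(\alpha)$.
\end{proof}

\begin{lemma}
$W$ is a $(\kappa,\bar\kappa)$-skeleton in $V_1[g_\kappa]$.
\end{lemma}

\begin{proof}
Only (S4) needs proof. I first show that $W$ is $\kappa$-Baire in $V_1$. Given dense open sets $D_i$ for $i<\kappa$, apply Lemma \ref{lemmakey} to the sets $\bigcap_{i<\alpha}D_i$, with $u$ the identity. In $W$, define $r_0=\emptyset$ and $r_{\alpha+1}=t(\alpha,r_\alpha)$, taking unions at limits. The set of $\alpha$ with $r_\alpha\subseteq\alpha\times\alpha$ contains a club, and by the $\kappa$-c.c.\ it contains a club of $V$. So $r_{\alpha+1}\in\bigcap_{i<\alpha}D_i$ for almost all $\alpha$. Any total function in $W$ extending $\bigcup_\alpha r_\alpha$ is as required.

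Now let $\langle D_i\mid i<\kappa\rangle\in V_1[g_\kappa]$. For some $Y$ of size $\kappa$, these sets have $\Add(\kappa,Y)$-names $\dot D_i$ in $V_1$ that are forced to be dense open. For $i<\kappa$ and $s\in\Add(\kappa,Y)$, the set
$$D_{i,s}=\{r\mid\text{some $s'\leq s$ forces $r\in\dot D_i$}\}$$
is dense open and belongs to $V_1$. Choose $b\in W$ with an initial segment in each of these $\kappa$ sets. For each $i$, densely many conditions force that $b$ has an initial segment in $\dot D_i$. So $b$ has an initial segment in $D_i$.
\end{proof}

This argument applies to any generics $G_\kappa$ and $g_\kappa$. We may therefore extend $p$ to a condition that opts for $\T(W)$ in the lottery at stage $\kappa$. Assume that $G$ contains this condition, and let $K$ be the generic that $G$ provides for the factor $\Sf$ at stage $\kappa$.

\subsection{Lifting $j$ Through $G_\kappa$}

In $M$, the cardinal $\lambda$ is an inaccessible stage of $j(\P_\kappa)$. By narrowness $|j(\kappa)|=\lambda$, so $j(F)(\lambda)<j(\kappa)<\lambda^+$. Lemma \ref{lemmarestrict} turns $g_\lambda$ into an $M[G_\lambda]$-generic $g^*$ for $\Add(\lambda,j(F)(\lambda))^{M[G_\lambda]}$. Let $M^*=M[G_\lambda][g^*]$.

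The model $M^*$ is closed under $\kappa$-sequences in $V[G_\delta]$. Indeed, by covering, any $\kappa$-sequence of ordinals in $V[G_\delta]$ has the form $e\circ z$, where $e\in V$ is a $\kappa$-sequence of ordinals and $z:\kappa\to\kappa$. Here $e\in M$, and $z\in M[G_\lambda]$ by (P2).

By (P3) in $M$, the remainder $\P_{\rm tail}$ of $j(\P_\kappa)$ is ${<}\lambda$-closed and ${\leq}\lambda$-distributive in $M^*$. By (P1), each maximal antichain of $j(\P_\kappa)$ in $M$ belongs to $V^M_{j(\kappa)}$, and hence to one of the sets $j(h)(\kappa)$. For fixed $h$ there are at most $\lambda$ such antichains in $M$. So densely many conditions of $\P_{\rm tail}$ decide, for all of them at once, which member lies in the generic.

In $V[G_\delta]$, build a descending sequence of length $\kappa^+$ meeting this dense set for every $h\in\mathcal H$. Lower bounds exist at limit steps because $M^*$ is closed under $\kappa$-sequences. Together with $G_\lambda*g^*$, the sequence generates an $M$-generic filter $G^*\subseteq j(\P_\kappa)$. Since $j"G_\kappa=G_\kappa\subseteq G^*$, the embedding lifts to
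$$j:V_1\to M_1=M[G^*].$$
As $M^*\subseteq M_1\subseteq V[G_\delta]$, the model $M_1$ is also closed under $\kappa$-sequences in $V[G_\delta]$.

\subsection{Lifting $j$ Through $\Add(\kappa,F(\kappa))$}

Let $\Q=\Add(\kappa,F(\kappa))^{V_1}$. Each $f\in K$ is a function from $\kappa$ to $\Q$ in $V_1$, so $j(f)(\kappa)\in j(\Q)$. Let $q_f$ be obtained from $j(f)(\kappa)$ by changing the value at each point $j(\xi)$ of its domain to $g_\kappa(\xi)$. All such $\xi$ lie in $\bigcup_{\alpha<\kappa}\dom f(\alpha)$. So at most $\kappa$ values are changed, and $q_f\in j(\Q)$. If $f'\leq f$ in $\Sf$, then $q_{f'}\supseteq q_f$. Thus $\{q_f\mid f\in K\}$ is directed.

The model $M_1$ depends on $K$. For this reason the dense subsets of $\Sf$ in the next proof are defined in $V_1$, using $U$ in place of the lifted embedding.

\begin{lemma}\label{lemmasurgery}
The conditions $q_f$, for $f\in K$, generate an $M_1$-generic filter on $j(\Q)$.
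\end{lemma}

\begin{proof}
Let $j(d)(a)$ be a maximal antichain of $j(\Q)$, where $a\in V_\lambda$ and $d\in V_1$ maps $V_\kappa$ to maximal antichains of $\Q$. Work in $V_1$. By the $\kappa^+$-c.c.\ there is $Y_0\subseteq F(\kappa)$ of size $\kappa$ such that every value of $d$ is contained in $\Add(\kappa,Y_0)$. Fix a bijection $x:\kappa\to Y_0$. For $\alpha<\kappa$, let $D_\alpha$ be the set of $q\in\Q$ such that
\begin{itemize}
\item $x"\alpha\subseteq\dom q$, and
\item for every $a'\in V_{\ell(\alpha)}$ and every $v:x"\alpha\to\alpha$, the result of overwriting $q$ by $v$ extends a member of $d(a')$.
\end{itemize}
The set $D_\alpha$ is open. There are fewer than $\kappa$ pairs $(a',v)$, and they can be handled one at a time by extending $q$ on $Y_0\setminus x"\alpha$. So $D_\alpha\cap\Add(\kappa,Y)$ is dense in $\Add(\kappa,Y)$ whenever $Y_0\subseteq Y\subseteq F(\kappa)$.

I claim that the set
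$$E=\{f\in\Sf\mid f(\alpha)\in D_\alpha\text{ for almost all }\alpha\},$$
which belongs to $V_1$, is dense in $\Sf$. Given $f\in\Sf$, use (S1) to find $Y\subseteq F(\kappa)$ of size $\kappa$ in $W$ that contains $Y_0$ and every $\dom f(\alpha)$. Identify $\Add(\kappa,Y)$ with $\Add(\kappa,\kappa)$ by a bijection in $W$, and choose $u$ so that $f(\alpha)\subseteq u(\alpha)\times u(\alpha)$ for all $\alpha$. Let $t$ be given by Lemma \ref{lemmakey}. Then $f'(\alpha)=t(\alpha,f(\alpha))$ defines a member of $E$ below $f$.

Since $K$ is $V_1$-generic, there is $f\in K\cap E$. Then $j(f)(\kappa)$ lies in the $\kappa$-th term of $j(\langle D_\alpha\mid\alpha<\kappa\rangle)$. We have $j(x)"\kappa=j"Y_0$ and $a\in V^M_{j(\ell)(\kappa)}$. The function $v:j"Y_0\to\kappa$ given by $v(j(\xi))=g_\kappa(\xi)$ belongs to $M_1$. Hence overwriting $j(f)(\kappa)$ by $v$ gives an extension of some $s\in j(d)(a)$. This extension agrees with $q_f$ on $j(Y_0)$, and $\dom s\subseteq j(Y_0)$. Therefore $s\subseteq q_f$.
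\end{proof}

For each condition $s\subseteq g_\kappa$, the condition $j(s)=j"s$ is compatible with every $q_f$, so it belongs to this generic filter. By Lemma \ref{lemmalift}(1), $j$ lifts to $V_1[g_\kappa]$.

\subsection{Completing the Lift and Verifying Agreement with $X$}

In both cases, $j$ has now been lifted to $V[G_\kappa][g_\kappa]$ inside $V[G_\delta]$, and the part of $j(G_\kappa)$ below $\lambda$ is $G_\lambda$. By (P3), the rest of $\P_\delta$ is ${\leq}\kappa$-distributive over $V[G_\kappa][g_\kappa]$. So Lemma \ref{lemmalift}(2) gives a lift
$$j:V[G_\delta]\to M[j(G_\delta)],$$
which is a class of $V[G_\delta]$. By (P2), $\lambda$ is inaccessible in $V[G_\delta]$ and $V_\lambda^{V[G_\delta]}\subseteq M[j(G_\delta)]$. The original family $\mathcal H$ still witnesses that $j$ is $\lambda$-narrow.

Let $X$ be the interpretation of $\dot X$, and let $\alpha<\lambda$. The $\alpha$-th term of $j(\langle(a_\beta,a^+_\beta)\mid\beta<\delta\rangle)$ is $(a_\alpha,a^+_\alpha)$, and $a_\alpha\subseteq\P_\lambda$. Hence
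$$\alpha\in j(X)\iff j(G_\delta)\cap a^+_\alpha\neq\emptyset\iff G_\lambda\cap a^+_\alpha\neq\emptyset\iff\alpha\in X.$$
Thus some extension of $p$ forces that $\lambda\in\dot C$ and that there is a $\lambda$-narrow embedding with $j(\dot X)\cap\lambda=\dot X\cap\lambda$. Since $p$, $\dot X$ and $\dot C$ were arbitrary, $\delta$ is narrowly Woodin in $V[G_\delta]$. Theorem \ref{theoremmain} is proved. \qed

\medskip

In $\ZFC$ alone, a function realized in a cardinal-preserving extension must satisfy $F(\gamma)^\gamma=F(\gamma)$ in the ground model. Under the covering hypothesis this is equivalent to $F(\gamma)\geq2^\gamma$, by Lemma \ref{lemmacovering}. Without that hypothesis, even much more local problems are hard; for example, collapsing $\aleph_3$ and no other cardinal was first achieved in $\ZFC$ in \cite{Aspero}. The following remains open.

\begin{question}\label{questionend}
Suppose $\delta$ is Woodin and $F$ is an Easton function with $F"\delta\subseteq\delta$ and $F(\gamma)^\gamma=F(\gamma)$ for every regular $\gamma$. Must $F$ be realized in a cofinality-preserving extension in which $\delta$ is Woodin? Is this true at least when an inner model of $\GCH$ covers $V$?
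\end{question}

\begin{thebibliography}{CFH14}

\bibitem[Abr83]{Abraham} U.~Abraham. On forcing without the continuum hypothesis. \emph{J. Symbolic Logic}, 48:658--661, 1983.

\bibitem[Asp18]{Aspero} D.~Asper\'o. A forcing notion collapsing $\aleph_3$ and preserving all other cardinals. \emph{J. Symbolic Logic}, 83:1579--1594, 2018.

\bibitem[Cod12]{CodyThesis} B.~Cody. \emph{Some Results on Large Cardinals and the Continuum Function}. PhD thesis, City University of New York, 2012. arXiv:1209.1136.

\bibitem[Cod13]{CodyWoodin} B.~Cody. Easton's theorem in the presence of Woodin cardinals. \emph{Arch. Math. Logic}, 52:569--591, 2013.

\bibitem[CFH13]{CFH} B.~Cody, S.-D.~Friedman and R.~Honzik. Easton functions and supercompactness. arXiv:1311.0303.

\bibitem[CG12]{CG} B.~Cody and V.~Gitman. Easton's theorem for Ramsey and strongly Ramsey cardinals. arXiv:1209.1133.

\bibitem[Cum10]{Cummings} J.~Cummings. Iterated forcing and elementary embeddings. In \emph{Handbook of Set Theory}, pages 775--883. Springer, 2010.

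\bibitem[Dim17]{Dimopoulos} S.~Dimopoulos. Woodin cardinals and forcing. arXiv:1711.02962.

\bibitem[Eas70]{Easton} W.~B.~Easton. Powers of regular cardinals. \emph{Ann. Math. Logic}, 1:139--178, 1970.

\bibitem[EG15]{EG} E.~Eslami and M.~Golshani. Shelah's strong covering property and CH in $V[r]$. arXiv:1510.02935.

\bibitem[FH08]{FH} S.-D.~Friedman and R.~Honzik. Easton's theorem and large cardinals. \emph{Ann. Pure Appl. Logic}, 154:191--208, 2008.

\bibitem[FH12]{FHoptimal} S.-D.~Friedman and R.~Honzik. Easton's theorem and large cardinals from the optimal hypothesis. \emph{Ann. Pure Appl. Logic}, 163:1738--1747, 2012.

\bibitem[GK26]{GK} M.~Gitik and O.~Keshet. Building generics over ultrapowers by extenders. arXiv:2612.42773.

\bibitem[Ham00]{Hamkins} J.~D.~Hamkins. The lottery preparation. \emph{Ann. Pure Appl. Logic}, 101:103--146, 2000.

\bibitem[Kan03]{Kanamori} A.~Kanamori. \emph{The Higher Infinite}. Springer, second edition, 2003.

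\bibitem[Men76]{Menas} T.~K.~Menas. Consistency results concerning supercompactness. \emph{Trans. Amer. Math. Soc.}, 223:61--91, 1976.

\bibitem[Rei18]{Reitz} J.~Reitz. Cohen forcing and inner models. arXiv:1809.10092.

\bibitem[She00]{Shelah} S.~Shelah. Strong covering without squares. \emph{Fund. Math.}, 166:87--107, 2000. arXiv:math/9604243.

\end{thebibliography}

\end{document}
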